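\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{reextremal}{Theorem \ref{thm:extremal}}
\newtheorem*{remain}{Theorem \ref{thm:main}}
\newtheorem*{recot}{Theorem \ref{thm:cot}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\He}{\mathit{He}}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{Sharp Mesh Bounds for the Finite Difference Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
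Leake and Ryder \cite{LR} proved that the $b$-additive convolution preserves the polynomials whose roots are real and at least $b$ apart. We determine how much the smallest root gap, or mesh, must grow. For every degree and any number of inputs, the mesh of the output is smallest when the inputs have equally spaced roots. We then show that $\mesh^2-b^2$ is superadditive up to a constant factor, and we find the best factor in each degree. It is given by the Hermite polynomial and tends to $\pi^2/12$. We also find the best bound that does not depend on the degree. The case $b=0$ is the Walsh (finite free additive) convolution.
\end{abstract}

\section{Introduction}

Fix $n\ge2$, and write $\R_n[x]$ for the real polynomials of degree at most $n$. For $b>0$ put $\Delta_bp:=(p(x)-p(x-b))/b$, and let $\Delta_0$ be the derivative $\partial$. The \emph{$b$-additive} (or finite difference) convolution on $\R_n[x]$ is
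\[
p\boxplus_b^n r:=\sum_{j=0}^n\Delta_b^jp\cdot(\Delta_b^{n-j}r)(0).
\]
It is commutative and associative. At $b=0$ it is the Walsh convolution, which is the additive convolution of finite free probability \cite{MSS}.

\begin{definition}
The \emph{mesh} of a real-rooted polynomial is the least distance between two of its roots, counted with multiplicity. It is $\infty$ for polynomials of degree at most $1$, including $0$. The statement $\mesh(p)\ge a$ includes the statement that $p$ is real-rooted.
\end{definition}

Br\"and\'en, Krasikov, and Shapiro \cite{BKS} conjectured the following result.

\begin{theorem}[Leake--Ryder \cite{LR}]\label{thm:LR}
If $b>0$ and $p,r\in\R_n[x]$ have mesh at least $b$, then $\mesh(p\boxplus_b^nr)\ge b$.
\end{theorem}

The interlacing theorem of \cite{LR} gives a little more, namely
\begin{equation}\label{eq:max}
\mesh(p\boxplus_b^nr)\ge\max(\mesh(p),\mesh(r)).
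\end{equation}
For $b=0$ this comes from \cite{BKS}; see also \cite[Proposition 2.14]{MMP1}. A $q$-multiplicative version appears in \cite{MMP2}. It is the best general bound we know of. Quantitative gains are known for special operators: Walker \cite{Walker} treats $p\mapsto p'-cp$, and Katkova, Tyaglov, and Vishnyakova \cite{KTV} treat differences with imaginary step.

We replace \eqref{eq:max} by optimal bounds. Throughout, we fix
\[
b\ge0,\qquad a_1,\dots,a_k\ge b,\qquad p_1,\dots,p_k\in\R_n[x]\ \text{ with }\ \mesh(p_j)\ge a_j.
\]

\subsection*{The Extremal Polynomials}

Let $U_a(x):=\prod_{j=1}^n\big(x-(j-\frac{n+1}2)a\big)$, whose roots form a centered progression with step $a$.

\begin{theorem}\label{thm:extremal}
We have $\mesh(p_1\boxplus_b^n\cdots\boxplus_b^np_k)\ge\mesh(U_{a_1}\boxplus_b^n\cdots\boxplus_b^nU_{a_k})$.
\end{theorem}

Since $p_j=U_{a_j}$ is allowed, this is the optimal bound for every choice of the parameters. It parallels Rogozin's theorem \cite{Rogozin} that, among independent variables with given density bounds, uniform ones maximize the peak density of the sum. Its proof is short, and most of the paper is spent on making the right-hand side explicit.

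\subsection*{A Sharp Superadditivity Inequality}

Let $\He_n:=e^{-\partial^2/2}x^n$ be the Hermite polynomial, and define
\[
\kappa_n:=\frac{n+1}{12}\,\mesh(\He_n)^2 .
\]
Thus $\kappa_2=\kappa_3=1$ and $\kappa_4=0.9175\ldots$. We will see that $\pi^2/12<\kappa_n\le1$ and that $\kappa_n\to\pi^2/12=0.8224\ldots$. Our main result is the following.

\begin{theorem}\label{thm:main}
We have
\[
\mesh(p_1\boxplus_b^n\cdots\boxplus_b^np_k)^2\ \ge\ b^2+\kappa_n\sum_{j=1}^k(a_j^2-b^2).
\]
For each $n$ and $b$, no larger constant than $\kappa_n$ works for all $k$ and all $a_j$.
\end{theorem}

Theorem \ref{thm:LR} is the case $a_j=b$. When all $a_j$ equal some $a>b$, the new bound grows like $\sqrt k$, while \eqref{eq:max} stays at $a$.

The classical counterpart is the min-entropy power inequality of Bobkov and Chistyakov \cite{BC}, which rests on Rogozin's theorem and Ball's cube slicing inequality. For $b=0$, Garza-Vargas, Srivastava, and Stier \cite{GSS} recently proved a finite free entropy power inequality. Their inequality concerns the geometric mean of all root differences, whereas ours concerns the smallest one.

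\subsection*{The Best Bound for All Degrees}

Suppose that some $a_j$ is positive. Let $m_\infty$ be the unique solution $m\ge\max_ja_j$ of
\begin{equation}\label{eq:cot}
\sum_{j=1}^ka_j\cot\frac{\pi a_j}{2m}=(k-1)\,b\cot\frac{\pi b}{2m},
\end{equation}
where $a\cot\frac{\pi a}{2m}$ means $2m/\pi$ at $a=0$.

\begin{theorem}\label{thm:cot}
For every $n$ we have $\mesh(p_1\boxplus_b^n\cdots\boxplus_b^np_k)\ge m_\infty$. The optimal bound of Theorem \ref{thm:extremal} tends to $m_\infty$ as $n\to\infty$.
\end{theorem}

For instance, the Walsh convolution of two polynomials of mesh $1$ has mesh at least $1.347\ldots$, and this number cannot be raised.

Theorem \ref{thm:extremal} is proved in \S\ref{sect:reduction} and Theorem \ref{thm:cot} in \S\ref{sect:test}. The proof of Theorem \ref{thm:main} occupies \S\ref{sect:central} and \S\ref{sect:other}.

\section{Reduction to Equally Spaced Roots}\label{sect:reduction}

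Put $N:=n+1$ and $\nu:=\lfloor n/2\rfloor$. Let $\M_a$ be the closed set of monic polynomials of degree $n$ with mesh at least $a$. A polynomial of lower degree is a limit of polynomials of degree $n$ obtained by adding distant roots. By Hurwitz' theorem we may therefore assume that $p_j\in\M_{a_j}$.

\subsection{Convolutions as Power Series}

For a power series $T(t)$ we have
\begin{equation}\label{eq:res}
T(\partial)x^n=n!\Res_{t=0}\,e^{xt}\,T(t)\,t^{-N}.
\end{equation}
Each monic $p$ of degree $n$ equals $\hat p(\partial)x^n$ for a series $\hat p$ with $\hat p(0)=1$, unique modulo $t^N$. Define $s_a(t):=\frac2a\sinh\frac{at}2$ and $s_0(t):=t$. The first formula below is a classical identity for N\"orlund polynomials.

\begin{lemma}\label{lem:symbol}
We have $\hat U_a=(t/s_a)^N$. For monic $p,r$ of degree $n$,
\[
(p\boxplus_b^nr)\big(x+\tfrac{n-1}2b\big)=n!\,(\hat p\hat r/\hat U_b)(\partial)\,x^n .
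\]
\end{lemma}
\begin{proof}
For $a>0$, substituting $z=e^{at}-1$ gives $n!\Res_{t=0}e^{xt}s_a^{-N}=n!\,a^n\binom{x/a+(n-1)/2}{n}=U_a(x)$. Next, $p\mapsto p\boxplus_b^nr$ is a differential operator with constant coefficients. By Newton's interpolation formula it sends $x(x+b)\cdots(x+(n-1)b)=U_b(x+\frac{n-1}2b)$ to $n!\,r$, and this determines it.
\end{proof}

Up to a scalar and a translation, the convolution of the $U_{a_j}$ is therefore
\begin{equation}\label{eq:P}
P(x):=n!\Res_{t=0}\,e^{xt}\eta(t)^{-N},\qquad\text{where}\quad\eta:=s_b\prod_{j=1}^k\frac{s_{a_j}}{s_b}.
\end{equation}
The polynomial $P$ is monic and has the parity of $n$. Multiplying $b$ and all $a_j$ by a positive constant multiplies its roots by that constant.

\subsection{Operators that Preserve Mesh}

We use two known facts. The first is \cite[Theorem 1.8]{LR}. The second is due to Fisk and is recorded in \cite[\S3.3]{LR}.
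\begin{enumerate}
\item[(I)] Let $a>0$, and let $f,r$ have degree $n$ and mesh greater than $a$. If the roots of $h\in\R_n[x]$ interlace those of $f$, then the roots of $h\boxplus_a^nr$ interlace those of $f\boxplus_a^nr$.
\item[(II)] If $\mesh(f)\ge a$, then $\mesh(\Delta_af)\ge a$, and the roots of $\Delta_af$ interlace those of $f$.
\end{enumerate}

\begin{lemma}\label{lem:semigroup}
If $0\le a\le m$ and $r\in\M_a$, then $(\hat r/\hat U_a)(\partial)$ maps $\M_m$ into itself.
\end{lemma}
\begin{proof}
Let $f\in\M_m$. After perturbing $f,r,a,m$, we may assume that $a>0$ and that $f$ and $r$ have mesh greater than $a$. A polynomial $f$ has mesh at least $m$ exactly when the roots of $f(x)$ and $f(x-m)$ interlace. Convolution commutes with translation, so (I) and Lemma \ref{lem:symbol} give the claim.
\end{proof}

\begin{reextremal}
We have $\mesh(p_1\boxplus_b^n\cdots\boxplus_b^np_k)\ge\mesh(P)$. Moreover, $\mesh(P)\ge\max_ja_j$.
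\end{reextremal}
\begin{proof}
For each $j$, we obtain $P$ from $U_{a_j}$ by applying the operators $(\hat U_{a_i}/\hat U_b)(\partial)$ with $i\ne j$. These preserve $\M_{a_j}$, so $m:=\mesh(P)\ge a_j$. Up to a scalar and a translation, the convolution of the $p_j$ is
\[
\Big(\prod_{j=1}^k(\hat p_j/\hat U_{a_j})(\partial)\Big)P .
\]
Since $a_j\le m$, every factor preserves $\M_m$.
\end{proof}

We also need to locate the roots of $P$. Put $S:=b+\sum_j(a_j-b)$.

\begin{lemma}\label{lem:triangle}
The roots of $P$ lie in $|x|\le(n-1)S/2$.
\end{lemma}
\begin{proof}
Let $p,r\in\M_b$. If $x$ and $y$ exceed the largest roots of $p$ and $r$ respectively, then (II) gives
\[
(p\boxplus_b^nr)(x+y)=\sum_j\Delta_b^jp(x)\,\Delta_b^{n-j}r(y)>0.
\]
So the largest root is subadditive under $\boxplus_b^n$. Apply this $k-1$ times, and subtract the translations in Lemma \ref{lem:symbol}.
\end{proof}

\section{A Linear Test for Mesh}\label{sect:test}

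From now on some $a_j$ is positive. We write $A_j:=a_j^2$ and $B:=b^2$. In this section we read off lower bounds for $\mesh(P)$ from the values of $\eta'/\eta$ on a horizontal line.

\subsection{Preliminaries}

Let $h$ be real on $\R$, and meromorphic on the strip $|\im t|\le v$ with finitely many poles, none on the boundary. If $h$ decays exponentially at both ends of the strip, then
\begin{equation}\label{eq:strip}
\sum\Res h=-\frac1\pi\im\int_\R h(\xi+\I v)\,d\xi .
\end{equation}

For $d\ge\max_ja_j$ put $v:=\pi/d$, and define
\[
G_d:=N\log(s_d/\eta),\qquad\rho_d(\xi):=\im\frac{\eta'}{\eta}(\xi+\I v).
\]
The function $G_d$ is even, vanishes at $0$, and is analytic for $|\im t|<2v$. Its derivative is bounded for $|\im t|\le v$. We have $P=e^{G_d(\partial)}U_d$ and $\im G_d'(\xi+\I v)=-N\rho_d(\xi)$. Explicitly,
\begin{equation}\label{eq:rho}
\rho_d=\sum_{j}(f_b-f_{a_j})-f_b,\qquad f_a(\xi):=\frac a2\cdot\frac{\sin av}{\cosh a\xi-\cos av},\qquad f_0(\xi):=\frac v{\xi^2+v^2}.
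\end{equation}
Factoring the denominator gives $f_a=f_a(0)\,\Pi_a$, where
\[
\Pi_a(\xi):=\prod_{l\in\Z}\Big(1+\frac{\xi^2}{(v+2\pi l/a)^2}\Big)^{-1},
\]
and only $l=0$ occurs when $a=0$. Each $|v+2\pi l/a|$ is nonincreasing in $a\in(0,d]$. Hence
\begin{equation}\label{eq:mono}
\text{for $\xi\ge0$, both $\Pi_a(\xi)$ and $\Pi_a'(\xi)/\Pi_a(\xi)$ are nonincreasing in $a\in[0,d]$.}
\end{equation}

Finally, define
\[
\psi(z):=1-\frac{\pi\sqrt z}2\cot\frac{\pi\sqrt z}2=\sum_{i\ge1}2\zeta(2i)\Big(\frac z4\Big)^i,\qquad
\Psi(m):=\psi\Big(\frac B{m^2}\Big)+\sum_j\Big(\psi\Big(\frac{A_j}{m^2}\Big)-\psi\Big(\frac B{m^2}\Big)\Big).
\]
Then $f_a(0)=(1-\psi(a^2/d^2))/v$ and $\rho_d(0)=(\Psi(d)-1)/v$. The function $\Psi$ decreases strictly to $0$, and $\Psi(\max_ja_j)\ge\psi(1)=1$. Equation \eqref{eq:cot} says that $\Psi(m)=1$, so $m_\infty$ is well defined.

We will twice use the following standard consequence of total positivity.

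\begin{lemma}\label{lem:sign}
Suppose $\phi\le0$ on $(0,u^*)$ and $\phi\ge0$ on $(u^*,\infty)$, where $0\le u^*\le\infty$. Put $J(x):=\int_0^\infty\cosh(xu)\phi(u)\,du$. Let $|x|\le|x'|$, and assume that $J(x')$ converges absolutely. Then $J(x)\ge0$ implies $J(x')\ge0$, and $J(x')\le0$ implies $J(x)\le0$.
\end{lemma}
\begin{proof}
The case $u^*=\infty$ is clear. Otherwise $J(x')\ge\frac{\cosh x'u^*}{\cosh xu^*}J(x)$, because $\cosh(x'u)/\cosh(xu)$ is nondecreasing in $u>0$.
\end{proof}

\subsection{The Test}

\begin{proposition}\label{prop:test}
Suppose $\max_ja_j\le1$. If $\rho_1(0)\ge0$, or more generally if
\begin{equation}\label{eq:test}
\int_\R\rho_1(\xi)\sech^{2\nu}(\xi/2)\,d\xi\ge0,
\end{equation}
then $\mesh(P)\ge1$.
\end{proposition}
\begin{proof}
We may assume $b<1$, so that $f_b>0$. By \eqref{eq:rho} and \eqref{eq:mono}, $\rho_1/f_b$ is even and nondecreasing on $\xi\ge0$. Thus $\rho_1(0)\ge0$ implies \eqref{eq:test}, and $\rho_1$ has the sign pattern of Lemma \ref{lem:sign}. With $w:=e^\xi/(1+e^\xi)$ we have $w^j(1-w)^{n-j}=e^{(j-n/2)\xi}(2\cosh\frac\xi2)^{-n}$. Condition \eqref{eq:test} is the case $j=\nu$ of
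\begin{equation}\label{eq:bern}
\int_\R\rho_1(\xi)\,w^j(1-w)^{n-j}\,d\xi\ge0\qquad(1\le j\le n-1),
\end{equation}
and the other cases follow from it by Lemma \ref{lem:sign}.

Fix $\epsilon>0$ and put $g(t):=G_1(t)-\epsilon t^2$. As $\tau$ leaves $0$, the root $x_j=j-N/2$ of $(1+\tau g(\partial))U_1$ moves with velocity $\dot x_j=-(g(\partial)U_1)(x_j)/U_1'(x_j)$. We compute the numerator and the denominator from \eqref{eq:res} and \eqref{eq:strip} with $v=\pi$. At $t=\xi+\I\pi$ we have $e^{x_jt}s_1(t)^{-N}=\pm w^j(1-w)^{N-j}$, so
\[
\dot x_j=-\frac1\pi\,\mathbb E_j\big[\im g(\xi+\I\pi)\big].
\]
Under $\mathbb E_j$, the variable $w$ is distributed as the $j$th smallest of $n$ independent uniform points of $[0,1]$. The distribution functions for $j$ and $j+1$ differ by $\binom njw^j(1-w)^{n-j}$. Integration by parts and \eqref{eq:bern} now give
\[
\dot x_{j+1}-\dot x_j=\frac1\pi\binom nj\int_\R\big(N\rho_1(\xi)+2\pi\epsilon\big)\,w^j(1-w)^{n-j}\,d\xi>0 .
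\]
Hence $(1+g(\partial)/M)U_1\in\M_1$ for large integers $M$. By Lemma \ref{lem:semigroup}, the operator $1+g(\partial)/M$ then preserves $\M_1$, so $(1+g(\partial)/M)^MU_1\in\M_1$. Let $M\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{The Cotangent Bound}

We write $P_n$ for $P$ when the degree varies. For $b=0$, the limit taken below is an instance of the convergence of finite free convolution to free convolution \cite{AP}.

\begin{recot}
We have $\mesh(P_n)\ge m_\infty$ for all $n$, and $\mesh(P_n)\to m_\infty$.
\end{recot}
\begin{proof}
Rescale so that $m_\infty=1$. Then $\rho_1(0)=0$, and Proposition \ref{prop:test} gives the inequality.

For the limit, suppose that $\mesh(P_n)\ge m\ge m_\infty$ for infinitely many $n$. Along a subsequence, the root distributions of $P_n(Nx)$ converge to a symmetric measure $\mu$ on $[-S/2,S/2]$ with density at most $1/m$. Put $C(z):=\int(z-x)^{-1}d\mu(x)$ and $\Phi(t):=t\eta'(t)/\eta(t)$. The derivative of $te^{xt}\eta^{-N}$ in $t$ has no residue, and so
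\[
P_n+xP_n'=N\,\Phi(\partial)P_n .
\]
For large $|z|$, the ratio $P_n^{(l)}(Nz)/P_n(Nz)$ is at most $(|z|-S/2)^{-l}$ in modulus, and it tends to $C(z)^l$. Dominated convergence gives $zC(z)=\Phi(C(z))$.

For $y>0$ we have $C(\I y)=-\I v(y)$, where $0<v(y)<\pi/m$ by the density bound. By analytic continuation, $yv(y)=\Phi(-\I v(y))=1-\Psi(\pi/v(y))$ for all $y>0$. Thus $\Psi(m)\ge1-\pi y/m$. Letting $y\to0$ gives $m\le m_\infty$.
\end{proof}

\section{The Central Gap}\label{sect:central}

The test of \S\ref{sect:test} is not sharp in fixed degree. Here we compare the gap of $P$ at the origin with that of $\He_n$. We also show that the test suffices unless $b$ and all $a_j$ are small.

\subsection{A Change of Variable}

Put $Y:=-\sinh^2(t/2)$. Every even series in $t$ is a series in $Y$. Let $e_i^{(l)}$ be the $i$th elementary symmetric function of $1,\frac1{2^2},\dots,\frac1{(l-1)^2}$. Define
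\[
\beta_i:=\frac{12\,(2i)!\,\zeta(2i)}{i\,(2\pi)^{2i}},\qquad c_{l,i}:=\beta_i\,e^{(l)}_{i-1},\qquad Q_l(z):=\sum_{i\ge1}c_{l,i}z^i,\qquad\omega_l:=\frac{(l-1)!^2}{12\,(\frac12)_l\,l!},
\]
where $(z)_l$ is the rising factorial. The first five $\beta_i$ are $1,\frac1{10},\frac1{21},\frac1{20},\frac1{11}$.

\begin{lemma}\label{lem:coeff}
For $l\ge1$ we have $[Y^l](-t^2/24)=\omega_l$ and $[Y^l]\log(t/s_a)=\omega_lQ_l(a^2)$.
\end{lemma}
\begin{proof}
Write $t=2\I\theta$, so that $Y=\sin^2\theta$. Compare powers of $z$ in the classical expansion $\cos2z\theta=\sum_l\frac{(-z)_l(z)_l}{(1/2)_l\,l!}Y^l$. This gives $[Y^l]\theta^{2i}=12\,\omega_l\,4^{-i}(2i)!\,e^{(l)}_{i-1}$. It remains to use $-t^2/24=\theta^2/6$ and $\log(t/s_a)=\sum_i\frac{\zeta(2i)}i(a\theta/\pi)^{2i}$.
\end{proof}

Suppose $\max_ja_j\le1$, and set
\[
\Lambda_l:=Q_l(B)+\sum_j\big(Q_l(A_j)-Q_l(B)\big)-Q_l(1).
\]
We have $[Y^l]G_1=\frac1{2l}\Res_{t=0}G_1'Y^{-l}$, and $Y=\cosh^2(\xi/2)$ at $t=\xi+\I\pi$. Therefore Lemma \ref{lem:coeff} and \eqref{eq:strip} give
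\begin{equation}\label{eq:Lambda}
N\omega_l\Lambda_l=[Y^l]G_1=\frac N{2\pi l}\int_\R\rho_1(\xi)\sech^{2l}(\xi/2)\,d\xi .
\end{equation}
In particular, \eqref{eq:test} says that $\Lambda_\nu\ge0$.

\subsection{Estimates for the Coefficients}

As $l\to\infty$, the number $e_i^{(l)}$ increases to $\pi^{2i}/(2i+1)!$. Hence $c_{l,i}$ increases to $c_{\infty,i}:=24\zeta(2i)/(\pi^24^i)$, and $Q_l(1)$ increases to $12\psi(1)/\pi^2=12/\pi^2$. By Newton's inequalities, the ratio $e^{(l)}_i/e^{(l)}_{i-1}$ is also nondecreasing in $l$ once it is defined. Comparing with the limit gives
\begin{equation}\label{eq:ratio}
c_{l,i+1}\le c_{l,i}/4 .
\end{equation}

\subsubsection*{The Hermite Constant}

\begin{lemma}\label{lem:kappa}
We have $\pi^2/12<\kappa_n\le1$ and $\kappa_n^{-1}\ge\frac{12}{\pi^2}(1-\frac1{4\nu})$. Also, $\kappa_n^{-1}\ge1.088$ for $n=4,5$, and $\kappa_n^{-1}\ge1.125$ for $n=6,7$.
\end{lemma}
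\begin{proof}
Let $m:=\mesh(\He_n)$. The squares of the roots of $\He_n$ sum to $n(n-1)$. This sum is at least the corresponding sum $m^2n(n^2-1)/12$ for $U_m$, so $\kappa_n\le1$.

Between two consecutive roots, $e^{-x^2/4}\He_n$ is the Dirichlet ground state of $-\partial^2+x^2/4$, with eigenvalue $n+\frac12$. Hence $n+\frac12\ge\pi^2/m^2$, and $\kappa_n>\pi^2/12$. In the other direction, one such interval contains $[-m/2,m/2]$ if $n$ is even, and $[0,m]$ if $n$ is odd. A sine arch on this subinterval, used as a test function, gives $n+\frac12\le\pi^2/m^2+cm^2/12$. Here $c=\frac14$ for even $n$ and $c=1$ for odd $n$. Since $m^2\le12/N$,
\[
\frac{\pi^2}{12\kappa_n}\ge1-\frac1{2N}-\frac c{N^2}\ge1-\frac1{4\nu}.
\]

For small $n$ we bound $m$ by the central gap. The smallest positive roots of $\He_4$ and $\He_5$ have squares $3-\sqrt6$ and $5-\sqrt{10}$. So $\kappa_4^{-1}\ge(3+\sqrt6)/5$ and $\kappa_5^{-1}\ge2(5+\sqrt{10})/15$, and both numbers exceed $1.088$. With $y=x^2$ we have
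\[
\He_6=y^3-15y^2+45y-15,\qquad\He_7/x=y^3-21y^2+105y-105.
\]
Both cubics are negative at $y=0$, and they are positive at $y=8/21$ and $y=4/3$ respectively. This gives $\kappa_6,\kappa_7\le8/9$.
\end{proof}

\subsubsection*{Comparison with the Hermite Coefficients}

Define
\[
\delta_l:=Q_l(1)-\kappa_n^{-1},\qquad\gamma_l:=2c_{l,2}\,\kappa_n^{-1}-Q_l(1)+1 .
\]

\begin{lemma}\label{lem:numbers}
For $1\le l\le\nu$ we have $\delta_l\le0.017$ and $\gamma_l\ge\max(9,l-1)\,\delta_l$.
\end{lemma}
\begin{proof}
For $l=1$ we have $\delta_1\le0=\gamma_1$. Put $L_2:=1.088$, $L_3:=1.125$, and $L_l:=\frac{12}{\pi^2}(1-\frac1{4l})$ for $l\ge4$. This sequence increases, so $\kappa_n^{-1}\ge L_l$ by Lemma \ref{lem:kappa}. It suffices to treat the numbers $\bar\delta_l\ge\delta_l$ and $\bar\gamma_l\le\gamma_l$ obtained by replacing $\kappa_n^{-1}$ with $L_l$. The following table settles $l\le4$.
\[
\renewcommand{\arraystretch}{1.25}
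\begin{array}{c|c|c|c|c}
l&c_{l,2}&Q_l(1)&\bar\delta_l\le&\bar\gamma_l\ge\\\hline
2&\frac1{10}&1+\frac1{10}&0.012&0.117\\
3&\frac18&1+\frac18+\frac1{84}&0.012&0.144\\
4&\frac{49}{360}&1+\frac{49}{360}+\frac1{54}+\frac1{720}&0.017&0.154
\end{array}
\]

Now let $l\ge4$. We have $Q_{l+1}(1)-Q_l(1)=\tau_l/l^2$, where $\tau_l:=\sum_{i\ge2}\beta_ie^{(l)}_{i-2}$. This sequence increases from $\tau_4=0.1867\ldots$ to
\[
\frac{24}{\pi^4}\sum_{i\ge2}(2i-1)(2i-2)\frac{\zeta(2i)}{4^i}=\frac{24}{\pi^4}<0.247 .
\]
To evaluate the sum, differentiate $\sum_{i\ge1}\zeta(2i)x^{2i-1}=\frac1{2x}-\frac\pi2\cot\pi x$ twice at $x=\frac12$.

On the other hand, $l^2(L_{l+1}-L_l)=\frac{3l}{\pi^2(l+1)}$ exceeds $0.24$ for $l=4$ and $0.25$ for $l\ge5$. So $\bar\delta_l$ is decreasing. Since $c_{l+1,2}-c_{l,2}=1/(10l^2)$, we also have
\[
l^2(\bar\gamma_{l+1}-\bar\gamma_l)\ge0.2\cdot1.13+0.27\cdot0.24-0.247>0 .
\]
Thus $9\bar\delta_l\le0.153<\bar\gamma_l$. Finally,
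\[
\bar\delta_l=\frac3{\pi^2l}-\sum_{j\ge l}\frac{\tau_j}{j^2}\le\frac{3/\pi^2-\tau_4}l<\frac{0.118}l,
\]
so $(l-1)\bar\delta_l<\bar\gamma_l$ as well.
\end{proof}

A counterexample to Theorem \ref{thm:main}, rescaled to have mesh $1$, would satisfy
\begin{equation}\label{eq:hyp}
\max_ja_j\le1\qquad\text{and}\qquad\sum_j(A_j-B)>\frac{1-B}{\kappa_n}.
\end{equation}
Note that \eqref{eq:hyp} forces $B<1$.

\begin{lemma}\label{lem:Lambda}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(a)] We have $\Lambda_l>-(1-B)^l\delta_l$ for $1\le l\le\nu$.
\item[(b)] If $b\ge1/3$ or $\max_ja_j\ge2/3$, then $\Lambda_\nu>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Q_l$ has nonnegative coefficients, $Q_l(A)-Q_l(B)\ge Q_l'(B)(A-B)+c_{l,2}(A-B)^2$ for $A\ge B$. Next,
\[
\frac{Q_l'(B)}{\kappa_n}-\frac{Q_l(1)-Q_l(B)}{1-B}=\sum_{i\ge0}B^i\Big(\frac{(i+1)c_{l,i+1}}{\kappa_n}-\sum_{i'>i}c_{l,i'}\Big).
\]
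The first two coefficients on the right are $-\delta_l$ and $\gamma_l$. By \eqref{eq:ratio}, all coefficients with $i\ge1$ are nonnegative, including $\gamma_l$. Therefore
\begin{equation}\label{eq:lower}
\Lambda_l>(1-B)(\gamma_lB-\delta_l)+c_{l,2}\sum_j(A_j-B)^2 .
\end{equation}

Part (a) is now clear if $\delta_l\le0$. If $\delta_l>0$, then Lemma \ref{lem:numbers} gives
\[
\gamma_lB-\delta_l\ge-\delta_l\big(1-(l-1)B\big)\ge-\delta_l(1-B)^{l-1}.
\]

For (b), we may assume $\delta_\nu>0$, so that $\nu\ge2$. Then $\gamma_\nu B-\delta_\nu\ge-\delta_\nu(1-9B)$, which settles the case $B\ge1/9$. If $B<1/9$, then some $A_j\ge4/9$. The first term of \eqref{eq:lower} is then at least $-0.017(1-9B)$, and the second is at least $\frac1{10}(\frac49-B)^2\ge0.019(1-9B)$.
\end{proof}

\subsection{The Value at the Edge of the Central Gap}

Put $x_0:=1/2$ for even $n$, and $x_0:=1$ for odd $n$.

\begin{proposition}\label{prop:central}
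If \eqref{eq:hyp} holds, then $P(x_0)\ne0$.
\end{proposition}
\begin{proof}
Let $T=\sum_jh_jY^j$ be an even series in $t$, and let $\nabla:=s_1(\partial)$ be the central difference with step $1$. We claim that
\begin{equation}\label{eq:value}
\big(\nabla^{2\nu-2j}\,T(\partial)U_1\big)(x_0)=n!\,(-1/4)^jh_j\qquad(0\le j\le\nu).
\end{equation}
Indeed, by parity we may replace $e^{x_0t}$ in \eqref{eq:res} with $\cosh(t/2)$ for even $n$, and with $\sinh t$ for odd $n$. Use $s=s_1(t)$ as the variable. Then $\cosh(t/2)\,dt=ds$, $\sinh t\,dt=s\,ds$, and $Y=-s^2/4$, which gives \eqref{eq:value}.

Let $\mathcal H\in\M_1$ be $\He_n$ rescaled to have mesh $1$. Then $\hat{\mathcal H}=\exp(-Nt^2/(24\kappa_n))$. By Lemma \ref{lem:coeff}, $\mathcal H=T_{\mathcal H}(\partial)U_1$, where $T_{\mathcal H}$ is given as a series in $Y$ by
\[
T_{\mathcal H}[Y]=\exp\Big(-N\sum_{l\ge1}\omega_l\delta_lY^l\Big).
\]
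By (II), the polynomial $\nabla^{2\nu-2j}\mathcal H$ has mesh at least $1$. It has the parity of $n$ and a positive leading coefficient, and its $j$ positive roots are all at least $x_0$. So its value at $x_0$ is zero or has sign $(-1)^j$. By \eqref{eq:value}, the coefficients of $T_{\mathcal H}[Y]$ are nonnegative through degree $\nu$.

By \eqref{eq:Lambda},
\[
e^{G_1}=T_{\mathcal H}[(1-B)Y]\cdot\exp\Big(N\sum_{l\ge1}\omega_l\big(\Lambda_l+(1-B)^l\delta_l\big)Y^l\Big).
\]
Lemma \ref{lem:Lambda}(a) shows that the last factor has positive coefficients through degree $\nu$. Hence $[Y^\nu]e^{G_1}>0$. Now apply \eqref{eq:value} with $T=e^{G_1}$ and $j=\nu$.
\end{proof}

\section{The Other Gaps}\label{sect:other}

We now show that the smallest gap of $P$ is central in the range left open by Lemma \ref{lem:Lambda}(b). Until the proof of the main result, we assume
\begin{equation}\label{eq:small}
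b\le\frac13,\qquad\max_ja_j\le\frac23,\qquad\sum_j(A_j-B)>1-B,
\end{equation}
and we fix $d:=2/3$, $v:=3\pi/2$, and $\rho:=\rho_d$. The argument has three steps: (1) establish two monotonicity properties, (2) write a Casoratian of $P$ as a transform of a kernel, and (3) show that this kernel changes sign at most once.

\subsection{Two Monotonicity Properties}

\begin{lemma}\label{lem:rho}
The function $\rho(\xi)\cosh(\xi/3)$ is positive, even, and nondecreasing on $\xi\ge0$.
\end{lemma}
\begin{proof}
Since $\Pi_{1/3}=\sech(\xi/3)$, we have $f_a\cosh(\xi/3)=f_a(0)R_a$ with $R_a:=\Pi_a/\Pi_{1/3}$. Let $\xi\ge0$ and $b\le a\le d$. By \eqref{eq:mono}, we have $0\le R_a'\le R_b'$ if $a\le1/3$, and $R_a'\le0\le R_b'$ if $a\ge1/3$.

Next, $(1-\psi(9A/4))/(1-A)$ decreases on $0\le A\le4/9$. Indeed, $\psi'\ge\pi^2/12$, so the numerator of its derivative is at most $1-\frac94\cdot\frac{\pi^2}{12}\cdot\frac59<0$. This gives $0\le f_a(0)\le\frac{1-a^2}{1-B}f_b(0)$, and therefore
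\[
f_b(0)R_b'-f_a(0)R_a'\ge\frac{a^2-B}{1-B}\,f_b(0)R_b',\qquad f_b(0)-f_a(0)\ge\frac{a^2-B}{1-B}\,f_b(0).
\]
Sum over $a=a_j$, and use \eqref{eq:rho} and \eqref{eq:small}. The first inequality gives $(\rho\cosh(\xi/3))'\ge0$, and the second gives $\rho(0)>0$.
\end{proof}

The next lemma is the unimodality theorem of Steutel and van Harn \cite{SvH}. We include its short proof.

\begin{lemma}\label{lem:unimodal}
Let $\sigma_1\ge\sigma_2\ge\cdots>0$, and let $\sum_jh_jY^j=\exp(\sum_l\sigma_lY^l/l)$. If $h_n>h_{n-1}$, then $h_0\le h_1\le\cdots\le h_n$.
\end{lemma}
\begin{proof}
Set $h_j=0$ for $j<0$. From $jh_j=\sum_l\sigma_lh_{j-l}$ we get
\[
(j+1)\frac{h_{j+1}-h_j}{h_j}=\sigma_1-1-\sum_{l\ge1}(\sigma_l-\sigma_{l+1})\frac{h_{j-l}}{h_j}.
\]
If the claim fails, let $i$ be the first index with $h_{i+1}<h_i$, and let $j$ be the first later index with $h_{j+1}>h_j$. Then $h_{j-l}/h_j\ge h_{i-l}/h_i$ for all $l\ge1$. For $j-l\ge i$ this holds because $1$ lies between the two ratios. For $j-l<i$ it holds because $h_{j-l}\ge h_{i-l}$ and $h_j\le h_i$. So the right-hand side of the display is no larger at $j$ than at $i$, a contradiction.
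\end{proof}

\subsection{A Function of the Second Kind}

For real $x$ with $|x|<NS/2$, define
\[
F(x):=\int_{\im t=v}e^{xt}\eta(t)^{-N}dt,
\]
with the line oriented from left to right. The integral converges absolutely, and $\im F=-\frac\pi{n!}P$ by \eqref{eq:strip}. For $m>0$ and $|x|+m/2<NS/2$, put
\[
V_m(x):=\im\Big(F(x+\tfrac m2)\,\overline{F(x-\tfrac m2)}\Big).
\]
At a root $\alpha$ of $P$ the number $F(\alpha)$ is real, and so
\begin{equation}\label{eq:Vroot}
V_m(\alpha+\tfrac m2)=-\frac\pi{n!}\,F(\alpha)\,P(\alpha+m).
\end{equation}

\begin{lemma}\label{lem:kernel}
We have $V_m(x)=8\pi\int_0^\infty\cosh(2xu)K_m(u)\,du$, with absolute convergence, where
\[
K_m(u):=(-1)^n\Res_{z=u}\frac{\sinh mz}{\big(\eta(z+u)\,\eta(z-u)\big)^N}.
\]
\end{lemma}
\begin{proof}
Write the product defining $V_m$ as a double integral over $\im t=v$ and $\im t'=-v$. Substitute $t=u+z$ and $t'=u-z$, with $u$ real and $\im z=v$. Since $\eta$ is odd, the product equals
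\[
2(-1)^N\int_\R e^{2xu}\int_{\im z=v}\frac{e^{mz}\,dz}{(\eta(z+u)\eta(z-u))^N}\,du .
\]
Apply \eqref{eq:strip} to the inner integral. The only poles are $z=\pm u$, and the denominator is even in both $z$ and $u$. So the residues of the $\cosh mz$ part cancel, and those of the $\sinh mz$ part are equal. Combining $u$ with $-u$ gives the formula.
\end{proof}

\subsection{The Sign of the Kernel}

\begin{proposition}\label{prop:kernel}
We have $K_{2/3}(u)>0$ for all $u>0$. If $K_1(u)>0$ and $u'>u>0$, then $K_1(u')>0$.
\end{proposition}
\begin{proof}
Fix $u>0$, and put $X:=\cosh dz$ and $X_0:=\cosh du$. In this proof we use the local coordinate $Y:=(X_0-X)/(X_0+1)$ at $z=u$. The product $s_d(z+u)s_d(z-u)$ is a negative multiple of $Y$, and $dY$ is a negative multiple of $\sinh(dz)$ times the differential of $z$. Hence $K_m(u)$ is a positive multiple of
\begin{equation}\label{eq:K}
[Y^n]\ \frac{\sinh mz}{\sinh dz}\exp\Big(\sum_{l\ge1}\varphi_l(u)\frac{Y^l}l\Big),\qquad\varphi_l(u):=l\,[Y^l]\big(G_d(z+u)+G_d(z-u)\big).
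\end{equation}
The number $\varphi_l(u)$ is the residue of $Y^{-l}(G_d'(z+u)+G_d'(z-u))$ at $z=u$, and also at $z=-u$. By \eqref{eq:strip},
\[
\varphi_l(u)=\frac N\pi\int_0^\infty\big(\rho(u+\xi)+\rho(u-\xi)\big)\Big(1+\frac{\sinh^2(\xi/3)}{\cosh^2(u/3)}\Big)^{-l}d\xi .
\]
So $\varphi_l(u)$ is positive and decreasing in $l$. Taking $m=d$ in \eqref{eq:K} proves the first claim.

We next show that $\varphi_l$ is nondecreasing in $u$. Define $\xi=\xi(u,\chi)$ by $\sinh(\xi/3)=\cosh(u/3)\sinh\chi$. Integration by parts gives
\[
\varphi_l(u)=\frac N\pi\int_0^\infty\Big(\int_{u-\xi}^{u+\xi}\rho\Big)\big(-\partial_\chi\sech^{2l}\chi\big)\,d\chi .
\]
At fixed $\chi$ we have $\partial_u\xi=\tanh(u/3)\tanh(\xi/3)$. Thus, by Lemma \ref{lem:rho},
\[
\partial_u\int_{u-\xi}^{u+\xi}\rho=\frac{\rho(u+\xi)\cosh\frac{u+\xi}3-\rho(u-\xi)\cosh\frac{u-\xi}3}{\cosh\frac u3\cosh\frac\xi3}\ge0 .
\]

Now take $m=1$. Our choice of $d$ makes the prefactor in \eqref{eq:K} algebraic:
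\[
\frac{\sinh z}{\sinh(2z/3)}=\frac{2X+1}{\sqrt{2(X+1)}}=\frac{2X_0+1}{\sqrt{2(X_0+1)}}\cdot\frac{1-\lambda Y}{\sqrt{1-Y}},\qquad\lambda:=\frac{2X_0+2}{2X_0+1}.
\]
Here $\lambda>1$, and $\lambda$ decreases with $u$. After replacing $Y$ by $Y/\lambda$, we see that $K_1(u)$ has the sign of $[Y^n]D_u(Y)$, where
\[
D_u(Y):=(1-Y)\exp\Big(\sum_{l\ge1}\sigma_l(u)\frac{Y^l}l\Big),\qquad\sigma_l(u):=\big(\varphi_l(u)+\tfrac12\big)\lambda^{-l}.
\]
The numbers $\sigma_l(u)$ are positive, decreasing in $l$, and increasing in $u$. If $K_1(u)>0$, then Lemma \ref{lem:unimodal} shows that $D_u$ has nonnegative coefficients through degree $n$. For $u'>u$, the series $D_{u'}/D_u$ has constant term $1$ and nonnegative coefficients. Hence $[Y^n]D_{u'}\ge[Y^n]D_u>0$.
\end{proof}

\begin{proposition}\label{prop:other}
If \eqref{eq:small} holds and $\mesh(P)=1$, then $P(x_0)=0$.
\end{proposition}
\begin{proof}
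The roots of $P$ are symmetric about $0$, so there is a least $\alpha\ge-1/2$ with $P(\alpha)=P(\alpha+1)=0$. If $\alpha\le0$, then symmetry and $\mesh(P)=1$ force $\alpha=-1/2$ with $n$ even, or $\alpha=0$ with $n$ odd. In both cases $P(x_0)=0$.

Suppose $\alpha>0$. By Lemma \ref{lem:triangle}, all values of $V_m$ used below are defined. Equation \eqref{eq:Vroot} gives $V_1(\alpha+\frac12)=0$. Lemmas \ref{lem:sign} and \ref{lem:kernel}, together with Proposition \ref{prop:kernel}, then give
\[
V_1(-\alpha+\tfrac12)\le0<V_{2/3}(-\alpha+\tfrac13).
\]
Apply \eqref{eq:Vroot} at the root $-\alpha$. It follows that $P$ has a root in $(-\alpha+\frac23,-\alpha+1]$. Since $\mesh(P)=1$, this root is $1-\alpha$. So each of $-\alpha$ and $\alpha-1$ is the left end of a gap of length $1$. Both are less than $\alpha$, and one of them is at least $-1/2$. This contradicts the choice of $\alpha$.
\end{proof}

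\subsection{Proof of the Main Result}

\begin{remain}
We have $\mesh(p_1\boxplus_b^n\cdots\boxplus_b^np_k)^2\ge b^2+\kappa_n\sum_j(a_j^2-b^2)$, and the constant $\kappa_n$ is optimal for each $n$ and $b$.
\end{remain}
\begin{proof}
By Theorem \ref{thm:extremal} it suffices to bound $\mesh(P)$. Suppose that the bound fails, and rescale so that $\mesh(P)=1$. Since $\mesh(P)\ge\max_ja_j$, we have \eqref{eq:hyp}.

If $\Lambda_\nu>0$, this remains true after we divide $b$ and all $a_j$ by $1+\epsilon$, for small $\epsilon>0$. Proposition \ref{prop:test} and \eqref{eq:Lambda} then give $\mesh(P)\ge1+\epsilon$, which is false. So $\Lambda_\nu\le0$, and Lemma \ref{lem:Lambda}(b) gives $b<1/3$ and $\max_ja_j<2/3$. As $\kappa_n\le1$, condition \eqref{eq:small} holds. Now Proposition \ref{prop:other} gives $P(x_0)=0$, contradicting Proposition \ref{prop:central}.

For optimality, take all $a_j$ equal to some $a>b$, and let $k\to\infty$. Then
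\[
\hat P(t/\sqrt k)\to\exp\big(-N(a^2-b^2)t^2/24\big).
\]
So the roots of $P$, divided by $\sqrt k$, tend to the roots of $\He_n$ multiplied by $\sqrt{N(a^2-b^2)/12}$. Hence $\mesh(P)^2/k\to\kappa_n(a^2-b^2)$.
\end{proof}

\section{Conclusion}

\subsubsection*{The position of the smallest gap}

Theorem \ref{thm:extremal} identifies the optimal bound with the smallest gap of the explicit polynomial \eqref{eq:P}. We expect this gap always to be central. We have proved this only under \eqref{eq:small}, which is all that Theorem \ref{thm:main} requires. We have also not classified the equality cases of Theorem \ref{thm:extremal}.

\subsubsection*{The $q$-multiplicative convolution}

The proof of Theorem \ref{thm:extremal} uses only commutativity and the preservation of interlacing. Both are available for Lamprecht's $q$-multiplicative convolution \cite{Lamprecht}, where geometric progressions take the place of arithmetic ones. We have not worked out the counterparts of Theorems \ref{thm:main} and \ref{thm:cot} for the logarithmic mesh.

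\end{document}
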